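\documentclass[11pt]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{exa}[thm]{Example}
\newtheorem{rem}[thm]{Remark}

\newcommand{\Act}{\mathcal{A}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\Ce}{\mathsf{C}}
\newcommand{\Un}{\mathsf{U}}
\newcommand{\tr}[1]{\xrightarrow{#1}}
\newcommand{\ntr}[1]{\stackrel{#1}{\nrightarrow}}
\newcommand{\rec}[2]{\langle #1\,|\,#2\rangle}
\newcommand{\diam}[1]{\langle #1\rangle}
\newcommand{\sol}[1]{\widehat{#1}}
\newcommand{\R}{\mathrel{\mathcal{R}}}
\newcommand{\Q}{\mathrel{\mathcal{Q}}}
\newcommand{\ready}{\sqsubseteq_{\mathrm r}}
\DeclareMathOperator{\var}{var}
\DeclareMathOperator{\supp}{supp}
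\DeclareMathOperator{\cost}{cost}
\DeclareMathOperator{\Neg}{neg}
\DeclareMathOperator{\Req}{Req}

\begin{document}

\title[Full congruence for recursion with negative premises]
{Full Congruence for Recursion with Negative Premises\\ via Modal Decomposition}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that bisimilarity is a full congruence for recursion, guarded or not,
in every language given by a complete specification with countably many pure
ntyft/ntyxt rules, each having finitely many positive premises. For these
languages, which include all complete GSOS languages, this answers a question
of van Glabbeek (LICS 2017). The theorem extends to processes with
nondeterminism and probability and, in the absence of lookahead, to ready
similarity. The proof uses the decomposition of modal formulae to interleave
two equivalent recursive specifications into a third one that both of them
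refine. We also show that neither of the two cardinality bounds can be dropped.
\end{abstract}

\maketitle

\section{Introduction}

Algebraic reasoning on processes consists in replacing subexpressions by
equivalent ones. When processes are defined recursively, the subexpression may
contain a recursion variable. One then needs to know that if $E(u)$ and $F(u)$
are equivalent for all processes $u$, so are the processes defined by $X=E(X)$
and $X=F(X)$. Van Glabbeek \cite{vG17} calls an equivalence with this property
a \emph{full congruence}. A \emph{lean congruence} only permits the replacement
of closed subexpressions.

In Structural Operational Semantics (SOS), congruence properties are derived
from the shape of the transition rules. The standard formats for bisimilarity
are GSOS \cite{BIM95}, which has negative premises, tyft/tyxt \cite{GV92},
which has lookahead, and ntyft/ntyxt \cite{Gr93}, which has both. A
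specification with negative premises determines an ordinary, two-valued,
transition system when it is \emph{complete} \cite{BG96,vG04}. In \cite{vG17}
it is proved that bisimilarity is a lean congruence for ntyft/ntyxt and a full
congruence for tyft/tyxt. Whether it is a full congruence in the presence of
negative premises is left open there, even for GSOS. More recently, the answer
was shown to be positive for guarded recursion and rules without lookahead
\cite{vG25}.

We answer the question for complete specifications, with lookahead and
unguarded recursion. The difficulty is the following. With positive rules, an
equation denotes a least solution, and two equivalent equations, having the
same solutions, have the same least one. With negative premises the solution is
selected by a transfinite sequence of approximations. These need not be
processes of the language, so the equivalence of $E$ and $F$ says nothing about
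them.

It is suggested in \cite{vG17} that \emph{modal decomposition}
\cite{LX91,BFvG04,FvGW06} might help. This method reduces the satisfaction of a
formula by a term to the satisfaction of derived formulae by its variables.
Castiglioni, Gebler and Tini \cite{CGT18} extended it to processes with
nondeterminism and probability, for recursion-free terms, by decomposing
formulae also over distribution terms. We apply their method to finite
formulae, called \emph{samples}, that record a few transitions of a process.
The decomposition of a sample is again finite, and it is valid at all stages of
the approximation at once.

We do not compare the two equations directly. We consider instead a system
\[
X_0=E(X_1),\quad X_1=F(X_2),\quad X_2=F(X_3),\quad X_3=E(X_4),\quad\dots
\]
that alternates between them. Decomposition carries a sample of the solution of
$X=E(X)$ across any finite part of this system, and a long enough block of
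copies of $E$ then discharges it. By a Baire category argument, one alternation
handles all samples of both solutions. The process it defines is then refined
by both solutions. By completeness it is two-valued, so the two solutions are
bisimilar to it. In summary:
\begin{enumerate}
\item We construct a common abstraction of two equivalent recursive
specifications, without assuming completeness
(Theorems~\ref{thm:alt} and~\ref{thm:sum}).
\item We prove that bisimilarity is a full congruence for every complete
specification with countably many pure ntyft/ntyxt rules, each with finitely
many positive premises. The same holds for probabilistic rules, and for ready
similarity if there is no lookahead. Countability is not needed if the language
has a CCS-like choice (Theorem~\ref{thm:main}).
\item We show that the result fails, for complete specifications, with
infinitely many positive premises or with continuum many rules
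(Theorem~\ref{thm:sharp}). For $\aleph_1$ rules it is independent of ZFC
(Corollary~\ref{cor:zfc}).
\end{enumerate}

Section~\ref{sec:back} introduces specifications with recursion and their
semantics. Section~\ref{sec:dec} develops the decomposition of samples, and
Section~\ref{sec:alt} applies it to build common abstractions.
Section~\ref{sec:cong} contains the congruence theorems and the
counterexamples, and Section~\ref{sec:concl} lists some remaining questions.
Three routine lemmas are proved in the Appendix.

\section{Probabilistic transition systems with recursion}\label{sec:back}

We treat the classical and the probabilistic case together. A reader interested
only in the former may take all distributions to be Dirac distributions.

\subsection{Terms and distributions}

Fix a set $\Act$ of actions, a signature $\Sigma$ of operators of finite arity,
and disjoint sets of \emph{state variables} $x,y,X,Y,\dots$ and
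\emph{distribution variables} $\mu,\nu,\dots$. \emph{Terms} and
\emph{distribution terms} are given by
\[
t::=x \mid f(t_1,\dots,t_k)\mid \rec{X}{S},
\qquad
\Theta::=\mu\mid\delta_t\mid f(\Theta_1,\dots,\Theta_k)\mid
\textstyle\sum_{j=1}^k r_j\Theta_j ,
\]
where the $r_j$ are positive and sum to $1$. Here $S$ is a \emph{recursive
specification}: it assigns a term $S_Y$ to each $Y$ in a countable set $W$ of
state variables, it binds these variables, and $X\in W$. As in \cite{vG17}, $W$
may be infinite and no guardedness is required. We identify terms that differ
only in the names of bound variables. There are uncountably many state
variables, so fresh ones are always available. The set of free variables of $e$
is $\var(e)$, and a \emph{process} is a closed term.

The \emph{unfolding} of $\rec{X}{S}$ is obtained from $S_X$ by substituting
$\rec{Y}{S}$ for each $Y\in W$. We say that $S$ is \emph{closed over $W$} if
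$\var(S_Y)\subseteq W$ for all $Y$. In that case we put
$\sol S(Y)=\rec{Y}{S}$, so that the unfolding of $\rec{X}{S}$ is $S_X[\sol S]$.

A \emph{distribution} is a probability distribution on processes with finite
support. A \emph{valuation} $\sigma$ maps state variables to processes and
distribution variables to distributions. Then $t[\sigma]$ is a process and
$\Theta[\sigma]$ is a distribution. Here $\delta_u$ is the Dirac distribution,
sums are convex combinations, and $f(\pi_1,\dots,\pi_k)$ gives weight
$\prod_j\pi_j(u_j)$ to $f(u_1,\dots,u_k)$.

A \emph{matching} of $\pi$ and $\pi'$ is a distribution $\omega$ on pairs of
processes with marginals $\pi$ and $\pi'$. We write $\pi\R^\dagger\pi'$ if some
matching has its support in the relation $\mathcal R$. A matching $\omega$ of
$\pi,\pi'$ and a matching $\omega'$ of $\pi',\pi''$ can be \emph{glued} into
the matching
\[
(u,u'')\mapsto\sum_{u'\in\supp(\pi')}\omega(u,u')\,\omega'(u',u'')/\pi'(u')
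\]
of $\pi,\pi''$. Its support is the relational composition of the two supports.

\subsection{Specifications and their meaning}

\begin{defi}[Rules]\label{def:rule}
A \emph{rule} has the form
\[
\frac{\alpha_1\quad\cdots\quad\alpha_k\qquad H}{s\tr{a}\Theta}.
\]
The \emph{source} $s$ is a state variable or an operator applied to distinct
state variables, and $H$ is any set of \emph{negative premises} $t\ntr{b}$.
Each \emph{positive premise} $\alpha_j$ is a \emph{transition premise}
$t\tr{b}\mu$, which introduces $\mu$, or a \emph{support premise} $y\in\mu$,
which introduces $y$. Let $V_j$ consist of $\var(s)$ and the variables
introduced by $\alpha_1,\dots,\alpha_j$. We require that the variable
introduced by $\alpha_j$ is not in $V_{j-1}$, that its other free variables are
in $V_{j-1}$, and that the free variables of $H$ and of the \emph{target}
$\Theta$ are in $V_k$.

A \emph{probabilistic transition system specification} (PTSS) $P$ is a set of
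rules. It has \emph{no lookahead} if $\var(t)\subseteq\var(s)$ for every
premise $t\tr b\mu$ or $t\ntr b$ of each of its rules.
\end{defi}

\begin{exa}\label{ex:formats}
An ntyft/ntyxt rule is \emph{pure} if its positive premises depend on each
other in a well-founded way and each of its variables occurs in the source or
as the right-hand side of a premise. A pure rule with finitely many positive
premises becomes a rule in our sense if we replace each premise $t\tr b y$ by
$t\tr b\mu_y$ and $y\in\mu_y$, and the target $t'$ by $\delta_{t'}$. All
transitions then lead to Dirac distributions, and the notions below reduce to
those of \cite{vG17}. This covers GSOS. The PGSOS rules of \cite{DGL14,CGT18},
with finite convex combinations, are rules without support premises.
\end{exa}

\begin{defi}[Proof]\label{def:proof}
Let $N$ be a set of negative literals $u\ntr a$, with $u$ a process. An
\emph{$N$-proof} is a well-founded tree of transitions in which every node has
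one of the following forms.
\begin{itemize}
\item It is $s[\sigma]\tr a\Theta[\sigma]$, for a rule of $P$ and a valuation
$\sigma$ such that $H[\sigma]\subseteq N$ and $\sigma(y)\in\supp(\sigma(\mu))$
for each support premise $y\in\mu$. Its children are the $\sigma$-instances of
the transition premises.
\item It is $\rec XS\tr a\pi$, and its only child is $u\tr a\pi$, where $u$ is
the unfolding of $\rec XS$. We call this the \emph{recursion rule}.
\end{itemize}
Proofs are finitely branching, hence finite. We write $u\tr a_N\pi$ if this
transition has an $N$-proof, and $\|u\tr a\pi\|_N\geq1$ for the least number of
nodes in such a proof.
\end{defi}

We use the well-founded semantics in the form given in \cite{vG17}. Let
$\Neg(N)$ be the set of literals $u\ntr a$ such that $u\tr a_N\pi$ holds for no
$\pi$. For ordinals $\lambda$ put
\[
\Un_\lambda=\bigcap_{\kappa<\lambda}\Neg(\Ce_\kappa),\qquad
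\Ce_\lambda=\Neg(\Un_\lambda),
\]
where $\Un_0$ contains all negative literals. The sets $\Un_\lambda$ decrease,
the sets $\Ce_\lambda$ increase, and $\Ce_\lambda\subseteq\Un_\lambda$. This is
\cite[Lemma~1]{vG17}, whose proof uses only that $\Neg$ is antitone. Both
sequences are therefore eventually constant, with values $\Un$ (the unrefuted
literals) and $\Ce$ (the certain ones), and
\[
\Ce\subseteq\Un,\qquad \Ce=\Neg(\Un),\qquad \Un=\Neg(\Ce).
\]
A transition is \emph{certain} if it has a $\Ce$-proof and \emph{possible} if
it has a $\Un$-proof. The PTSS is \emph{complete} if $\Ce=\Un$. A process is
\emph{two-valued} if all possible transitions are certain, for the process
itself and for all processes reachable from it by possible transitions. In a
complete PTSS all processes are two-valued.

\begin{exa}
Suppose that the actions are ranked by ordinals, and that in each rule the
transition premises have at most the rank of the conclusion and the negative
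premises have smaller rank. By induction on ranks $\Ce$ and $\Un$ agree, so the
PTSS is complete. This is a simple case of stratification \cite{Gr93}, typical
of priorities and maximal progress. We shall not assume any stratification.
\end{exa}

\subsection{Bisimulation and congruence}

Following \cite{vG17}, we extend bisimilarity to incomplete specifications by
modal refinement \cite{LT88}.

\begin{defi}[Refinement]\label{def:ref}
A relation $\mathcal R$ on processes is a \emph{refinement} if, whenever
$u\R v$,
\begin{itemize}
\item[(R1)] $u\tr a_\Ce\pi$ implies $v\tr a_\Ce\pi'$ for some $\pi'$ with
$\pi\R^\dagger\pi'$;
\item[(R2)] $v\tr a_\Un\pi'$ implies $u\tr a_\Un\pi$ for some $\pi$ with
$\pi\R^\dagger\pi'$.
\end{itemize}
The largest refinement is written $\sqsubseteq$. We write $u\sim v$ if
$u\sqsubseteq v$ and $v\sqsubseteq u$.
\end{defi}

\begin{lem}\label{lem:twoval}
The relation $\sqsubseteq$ is a preorder. If $u$ is two-valued and
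$u\sqsubseteq v$, then $u\sim v$.
\end{lem}

Let $P$ be complete. Then $\sqsubseteq$ and $\sim$ coincide with probabilistic
bisimilarity \cite{Seg95}, and with strong bisimilarity in the classical case.
A \emph{ready simulation} is a relation that satisfies (R1) and relates only
processes with the same initial actions. The largest one is \emph{ready
similarity}, written $\ready$.

\begin{defi}[Lean and full precongruence, \cite{vG17}]
A relation $\mathcal R$ on processes is \emph{compatible} if
$t[\sigma]\R t[\tau]$ for every term $t$ and all valuations with
$\sigma(x)\R\tau(x)$ for $x\in\var(t)$. A \emph{lean precongruence} is a
compatible preorder. A preorder $\preceq$ is a \emph{full precongruence} if it
is preserved by the operators and, for all $S,S'$ closed over $W$ and $X\in W$,
\[
S_Y[\sigma]\preceq S'_Y[\sigma]\ \text{ for all $Y\in W$ and all $\sigma$}
\quad\Longrightarrow\quad \rec XS\preceq\rec X{S'} .
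\]
A symmetric precongruence is a \emph{congruence}.
\end{defi}

Compatible relations are reflexive, since $t$ may be closed.

\section{The decomposition of samples}\label{sec:dec}

Throughout this section $P$ is an arbitrary PTSS and $N$ is a set of negative
literals. We first define the formulae to be decomposed, then prove the
decomposition theorem, and finally derive from it a criterion for refinement.

\subsection{Samples}

We use the finite positive part of the logic of \cite{DD11}, extended with an
atom $[v]$ for each process $v$:
\[
\varphi::=[v]\mid\varphi\wedge\varphi\mid\diam a\psi,\qquad
\psi::=\textstyle\bigoplus_v\pi(v)\varphi_v ,
\]
where $\pi$ is a distribution and $v$ ranges over its support.

\begin{defi}[Samples]
The \emph{$N$-samples} and their \emph{costs} are defined inductively.
\begin{itemize}
\item Let $k\ge0$. If $v\tr{a_j}_N\pi_j$ and $\psi_j$ is an $N$-sample of
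$\pi_j$ for $1\le j\le k$, then $[v]\wedge\bigwedge_{j}\diam{a_j}\psi_j$ is an
$N$-sample of $v$. Its cost is
$\max_j\big(\|v\tr{a_j}\pi_j\|_N+\cost(\psi_j)\big)$, or $0$ if $k=0$.
\item If $\varphi_v$ is an $N$-sample of $v$ for each $v\in\supp(\pi)$, then
$\bigoplus_v\pi(v)\varphi_v$ is an $N$-sample of $\pi$. Its cost is
$\max_v\cost(\varphi_v)$.
\end{itemize}
The samples of cost $0$, namely $[v]$ and $\bigoplus_v\pi(v)[v]$, are
\emph{trivial}.
\end{defi}

\begin{lem}\label{lem:count}
If $P$ has at most $\kappa$ rules, with $\kappa$ infinite, then every process
has at most $\kappa$ $N$-samples.
\end{lem}

A sample is taken in one transition relation and evaluated in another. The
atoms serve to carry negative information from the first to the second.

\begin{defi}[Interpretations]
An \emph{$N$-interpretation} is a pair $(\mathcal Q,N')$, where $\mathcal Q$ is
a compatible relation and $N'$ is a set of negative literals, such that
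$v\Q u$ and $(v\ntr a)\in N$ imply $(u\ntr a)\in N'$. Under it, conjunction has
its usual meaning and
\begin{itemize}
\item $u\models[v]$ iff $v\Q u$;
\item $u\models\diam a\psi$ iff $u\tr a_{N'}\pi'$ for some $\pi'\models\psi$;
\item $\pi'\models\bigoplus_v\pi(v)\varphi_v$ iff there is a matching $\omega$
of $\pi$ and $\pi'$ such that $u\models\varphi_v$ whenever $\omega(v,u)>0$.
\end{itemize}
\end{defi}

The \emph{meet} of two samples of a process collects the diamond conjuncts of
both. The meet of two samples of a distribution is taken componentwise. In both
cases the meet is a sample, it implies both arguments, and its cost is the
larger of their costs.

\subsection{The decomposition theorem}

\begin{defi}[Decomposition mappings]
Let $e$ be a term or a distribution term, $\sigma$ a valuation, and $\chi$ an
$N$-sample of $e[\sigma]$. A \emph{decomposition mapping} for $\chi$ over
$(e,\sigma)$ is a function $\xi$ that assigns to each $\zeta\in\var(e)$ an
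$N$-sample of $\sigma(\zeta)$, such that
\begin{enumerate}
\item all but finitely many $\xi(\zeta)$ are trivial, and
\item under every $N$-interpretation and for every valuation $\tau$, if
$\tau(\zeta)\models\xi(\zeta)$ for all $\zeta\in\var(e)$, then
$e[\tau]\models\chi$.
\end{enumerate}
We abbreviate the hypothesis of (2) to $\tau\models\xi$. The cost of $\xi$ is
the largest cost of its values, or $0$ if it has none.
\end{defi}

We tacitly extend such functions to further variables by trivial samples, and
we take their meets pointwise.

\begin{exa}
Consider the rule
\[
\frac{x\tr a\mu\qquad y\in\mu\qquad y\tr b\nu\qquad x\ntr c}{f(x)\tr b\nu}.
\]
Suppose that $v\tr a_N\frac12\delta_{v_1}+\frac12\delta_{v_2}$, that
$v_1\tr b_N\pi$, and that $(v\ntr c)\in N$. For a sample $\psi$ of $\pi$, the
sample $[f(v)]\wedge\diam b\psi$ is decomposed by
\[
\xi(x)=[v]\wedge\diam a\big(\tfrac12([v_1]\wedge\diam b\psi)\oplus\tfrac12[v_2]\big).
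\]
The atom $[v]$ accounts for the negative premise. The formula has become
deeper, which is why we argue by induction on cost.
\end{exa}

Let $D(n)$ be the following statement: for every term $t$ and valuation
$\sigma$, each $N$-sample of $t[\sigma]$ of cost at most $n$ has a
decomposition mapping over $(t,\sigma)$ of cost at most $n$. The first lemma
passes from terms to distribution terms. Its construction is adapted from
\cite{CGT18}.

\begin{lem}\label{lem:dist}
If $D(n)$ holds, then so does the same statement for distribution terms.
\end{lem}

\begin{proof}
We use structural induction on $\Theta$. Let
$\psi=\bigoplus_v\Theta[\sigma](v)\varphi_v$ have cost at most $n$.
\begin{itemize}
\item If $\Theta=\mu$, put $\xi(\mu)=\psi$.
\item If $\Theta=\delta_t$, apply $D(n)$ to $\varphi_{t[\sigma]}$.
\item Let $\Theta=\sum_jr_j\Theta_j$. Decompose
$\psi_j=\bigoplus_v\Theta_j[\sigma](v)\varphi_v$ over $(\Theta_j,\sigma)$, and
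let $\xi$ be the meet of these mappings. If $\tau\models\xi$, then
$\Theta_j[\tau]\models\psi_j$ by some matching $\omega_j$. The matching
$\sum_jr_j\omega_j$ shows that $\Theta[\tau]\models\psi$.
\item Let $\Theta=f(\Theta_1,\dots,\Theta_k)$. For each of the finitely many
tuples $\vec v$ with $v_j\in\supp(\Theta_j[\sigma])$, use $D(n)$ to decompose
$\varphi_{f(\vec v)}$ over the term $f(x_1,\dots,x_k)$ and the valuation
$x_j\mapsto v_j$. Call the result $\xi_{\vec v}$. Let $\psi_j$ be the sample of
$\Theta_j[\sigma]$ whose component at $v$ is the meet of all
$\xi_{\vec v}(x_j)$ with $v_j=v$. Decompose each $\psi_j$ over
$(\Theta_j,\sigma)$, and let $\xi$ be the meet of the results.

If $\tau\models\xi$, then $\Theta_j[\tau]\models\psi_j$ by some matching
$\omega_j$. Define $\omega(f(\vec v),f(\vec u))=\prod_j\omega_j(v_j,u_j)$. This
is a matching of $\Theta[\sigma]$ and $\Theta[\tau]$. Where it is positive we
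have $u_j\models\xi_{\vec v}(x_j)$ for all $j$, and hence
$f(\vec u)\models\varphi_{f(\vec v)}$.
\end{itemize}
Only finite meets were taken, so in each case $\xi$ has finitely many
nontrivial values and cost at most $n$.
\end{proof}

The second lemma shows that passing through a rule lowers the cost.

\begin{lem}\label{lem:rule}
Assume $D(n-1)$. Suppose that a smallest $N$-proof of $s[\sigma]\tr a\pi$ ends
with the $\sigma$-instance of a rule of $P$ with source $s$. Let $\psi$ be an
$N$-sample of $\pi$ such that $\varphi=[s[\sigma]]\wedge\diam a\psi$ has cost
at most $n$. Then $\varphi$ has a decomposition mapping over $(s,\sigma)$ of
cost at most $n-1$.
\end{lem}

\begin{proof}
We decompose the target and then go through the premises from last to first.
Use the notation of Definition~\ref{def:rule}. Put $d_j=\|\alpha_j[\sigma]\|_N$
if $\alpha_j$ is a transition premise, and $d_j=0$ otherwise. Then
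$\cost(\psi)+\sum_jd_j\le n-1$. We define functions $\xi_k,\dots,\xi_0$, where
$\xi_j$ assigns to each $\zeta\in V_j$ a sample of $\sigma(\zeta)$ of cost at
most $\cost(\psi)+\sum_{l>j}d_l$. Note that $D(n-1)$ is used only for samples
of cost at most $n-1$. In the induction of Theorem~\ref{thm:dec} we take it
together with all $D(m)$ for $m<n$, so that decomposing such a sample never
raises its cost.

Let $\xi_k$ be a decomposition mapping for $\psi$ over $(\Theta,\sigma)$, given
by Lemma~\ref{lem:dist}. Suppose that $\xi_j$ has been defined.
\begin{itemize}
\item If $\alpha_j$ is $t\tr b\mu$, then $[t[\sigma]]\wedge\diam b\xi_j(\mu)$
is a sample of $t[\sigma]$ of cost at most $\cost(\psi)+\sum_{l\ge j}d_l$.
Decompose it over $(t,\sigma)$, and let $\xi_{j-1}$ be the meet of the result
with the restriction of $\xi_j$ to $V_{j-1}$.
\item If $\alpha_j$ is $y\in\mu$, let $\xi_{j-1}$ be the restriction of $\xi_j$
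to $V_{j-1}$, except that the component of $\xi_j(\mu)$ at $\sigma(y)$ is
replaced by its meet with $\xi_j(y)$.
\end{itemize}

Fix an $N$-interpretation $(\mathcal Q,N')$. We claim that every valuation
$\tau$ on $V_{j-1}$ with $\tau\models\xi_{j-1}$ extends to $V_j$ so that
$\tau\models\xi_j$ and $\alpha_j[\tau]$ holds with respect to $N'$. In the
first case $t[\tau]\tr b_{N'}\pi'$ for some $\pi'\models\xi_j(\mu)$, and we put
$\tau(\mu)=\pi'$. In the second case let $\omega$ witness
$\tau(\mu)\models\xi_{j-1}(\mu)$, and choose $\tau(y)$ with
$\omega(\sigma(y),\tau(y))>0$. This proves the claim.

Hence every $\tau\models\xi_0$ extends to $V_k$ so that $\tau\models\xi_k$ and
all positive premises hold. The atoms in $\xi_k$ give $\sigma(x)\Q\tau(x)$ for
each state variable $x\in V_k$. By compatibility, $s[\sigma]\Q s[\tau]$, and
$t[\sigma]\Q t[\tau]$ for each negative premise $t\ntr b$. As
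$H[\sigma]\subseteq N$, we get $H[\tau]\subseteq N'$. The rule therefore gives
$s[\tau]\tr a_{N'}\Theta[\tau]$, and $\Theta[\tau]\models\psi$ by the choice of
$\xi_k$. So $\xi_0$ is the required mapping.
\end{proof}

\begin{thm}[Decomposition theorem]\label{thm:dec}
For every term $t$ and valuation $\sigma$, each $N$-sample $\varphi$ of
$t[\sigma]$ has a decomposition mapping over $(t,\sigma)$ of cost at most
$\cost(\varphi)$.
\end{thm}

\begin{proof}
We prove $D(n)$ by complete induction on $n$. For $n=0$ put
$\xi(x)=[\sigma(x)]$ and use compatibility. Let $n>0$. By taking meets we may
assume that $\varphi=[t[\sigma]]\wedge\diam a\psi$, with $\psi$ a sample of
$\pi$. If $t$ is a variable, put $\xi(t)=\varphi$. Otherwise consider the last
step of a smallest $N$-proof of $t[\sigma]\tr a\pi$.
\begin{itemize}
\item The step is the recursion rule. Then $t$ is a recursion term. Let $t'$ be
its unfolding, so that $\var(t')\subseteq\var(t)$. The sample
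$[t'[\sigma]]\wedge\diam a\psi$ has cost at most $n-1$, so it has a
decomposition mapping $\xi$ over $(t',\sigma)$. Extend $\xi$ to $\var(t)$. If
$\tau\models\xi$, then $t'[\tau]\models\diam a\psi$, and so
$t[\tau]\models\diam a\psi$ by the recursion rule. The atom holds by
compatibility.
\item The step is the $\sigma'$-instance of a rule with source $s$, whose
variables are $x_1,\dots,x_k$. Since $t$ is not a variable, it is obtained from
$s$ by substituting terms $t_j$ for the $x_j$, with
$t_j[\sigma]=\sigma'(x_j)$. (If $s$ is a variable, then $t_1=t$.)
Lemma~\ref{lem:rule} gives a mapping $\xi'$ for $\varphi$ over $(s,\sigma')$ of
cost at most $n-1$. Decompose each $\xi'(x_j)$ over $(t_j,\sigma)$ by $D(n-1)$,
and let $\xi$ be the meet of the results. If $\tau\models\xi$, then
$t_j[\tau]\models\xi'(x_j)$ for all $j$, and so $t[\tau]\models\varphi$.
\qedhere
\end{itemize}
\end{proof}

From now on Lemma~\ref{lem:rule} is available for every $n\geq1$. The next
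lemma says that a sample of cost $n$ of a recursive process depends on only $n$
unfoldings.

\begin{lem}[Unfolding lemma]\label{lem:unf}
Let $S$ be closed over $W$, and fix an $N$-interpretation $(\mathcal Q,N')$.
Let $\rho_0,\dots,\rho_n$ be valuations on $W$ such that, for all $Y\in W$,
\begin{itemize}
\item[(i)] $\rec YS\Q\rho_l(Y)$ for $l\le n$;
\item[(ii)] for $l<n$, every formula $\diam a\psi$ satisfied by
$S_Y[\rho_{l+1}]$ is satisfied by $\rho_l(Y)$.
\end{itemize}
Then $\rho_0(Y)$ satisfies every $N$-sample of $\rec YS$ of cost at most $n$.
\end{lem}

\begin{proof}
We use induction on $n$. Trivial samples are covered by (i), so it suffices to
treat $\varphi=[\rec YS]\wedge\diam a\psi$ with $n>0$. Consider the last step
of a smallest proof of the transition recorded in $\varphi$.

If it is the recursion rule, then $[S_Y[\sol S]]\wedge\diam a\psi$ is a sample
of cost at most $n-1$. Decompose it over $(S_Y,\sol S)$ into $\xi$. The
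induction hypothesis for $\rho_1,\dots,\rho_n$ gives $\rho_1\models\xi$. Hence
$S_Y[\rho_1]\models\diam a\psi$, and $\rho_0(Y)\models\varphi$ by (i) and (ii).

Otherwise the step is a rule whose source is a variable. Lemma~\ref{lem:rule}
then gives a sample of $\rec YS$ of cost at most $n-1$ that implies $\varphi$.
We apply to it the induction hypothesis for $\rho_0,\dots,\rho_{n-1}$.
\end{proof}

\subsection{A criterion for refinement}

Call a relation $\mathcal R$ \emph{$\preceq$-closed} if $u\R v\preceq v'$
implies $u\R v'$. We need to move samples along $\sqsubseteq$, in both
directions.

\begin{lem}\label{lem:mono}\leavevmode
\begin{enumerate}
\item Let $\preceq$ satisfy \textup{(R1)} and let $\mathcal R$ be
$\preceq$-closed. Under an $N$-interpretation $(\mathcal R,\Ce)$, if
$v\models\varphi$ and $v\preceq v'$, then $v'\models\varphi$.
\item Let $v\sqsubseteq v'$ and let $\varphi'$ be a $\Un$-sample of $v'$. There
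is a $\Un$-sample $\varphi$ of $v$, called a \emph{pullback} of $\varphi'$,
that implies $\varphi'$ under every $\Un$-interpretation
$(\mathcal R^{-1},N')$ in which $\mathcal R$ is $\sqsubseteq$-closed.
\end{enumerate}
\end{lem}

A pullback may cost much more than the original sample. This is the reason for
the category argument in the next section.

\begin{prop}[Refinement criterion]\label{prop:crit}
Let $\mathcal B$ be a relation on processes, and let $\mathcal R$ be the least
compatible, $\sqsubseteq$-closed relation containing $\mathcal B$. Suppose that
for all $(u,v)\in\mathcal B$:
\begin{itemize}
\item[(U)] under every $\Un$-interpretation $(\mathcal R^{-1},N')$, the process
$u$ satisfies all $\Un$-samples of $v$;
\item[(C)] whenever $N\subseteq\Ce$ and $(\mathcal R,\Ce)$ is an
$N$-interpretation, $v$ satisfies under it all $N$-samples of $u$.
\end{itemize}
Then $\mathcal R$ is contained in $\sqsubseteq$.
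\end{prop}

\begin{proof}
Fix an interpretation as in (U). The pairs $(u,v)$ such that $u$ satisfies all
$\Un$-samples of $v$ form a relation that contains $\mathcal B$. It is
compatible by Theorem~\ref{thm:dec}, and $\sqsubseteq$-closed by
Lemma~\ref{lem:mono}(2). So (U) holds for all pairs in $\mathcal R$. In the
same way, using Lemma~\ref{lem:mono}(1), (C) holds for all pairs in
$\mathcal R$.

We now show by induction on $\lambda$ that, whenever $u\R v$,
\begin{itemize}
\item[(u$_\lambda$)] $v\tr a_\Un\pi'$ implies $u\tr a_{\Un_\lambda}\pi$ for
some $\pi$ with $\pi\R^\dagger\pi'$;
\item[(c$_\lambda$)] $u\tr a_{\Ce_\lambda}\pi$ implies $v\tr a_\Ce\pi'$ for
some $\pi'$ with $\pi\R^\dagger\pi'$.
\end{itemize}
Let $u\R v$ and $(v\ntr a)\in\Un=\Neg(\Ce)$. By (c$_\kappa$) we have
$(u\ntr a)\in\Neg(\Ce_\kappa)$ for all $\kappa<\lambda$, that is,
$(u\ntr a)\in\Un_\lambda$. So $(\mathcal R^{-1},\Un_\lambda)$ is a
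$\Un$-interpretation. Applying (U) to the sample
$[v]\wedge\diam a\bigoplus_{z}\pi'(z)[z]$ gives (u$_\lambda$).

Next let $u\R v$ and $(u\ntr a)\in\Ce_\lambda=\Neg(\Un_\lambda)$. By
(u$_\lambda$) we have $(v\ntr a)\in\Neg(\Un)=\Ce$. So $(\mathcal R,\Ce)$ is a
$\Ce_\lambda$-interpretation. Applying (C) to the sample
$[u]\wedge\diam a\bigoplus_z\pi(z)[z]$ gives (c$_\lambda$).

For $\lambda$ large enough, the two statements are (R2) and (R1).
\end{proof}

As a first application we obtain two basic facts. For classical specifications
the first one is the lean congruence theorem of \cite{vG17}.

\begin{cor}\label{cor:lean}
The preorder $\sqsubseteq$ is compatible. Moreover,
$S_Y[\sol S]\sqsubseteq\rec YS$ whenever $S$ is closed over $W$ and $Y\in W$.
\end{cor}

\begin{proof}
Take $\mathcal B=\emptyset$. Then $\mathcal R$ is reflexive and
$\sqsubseteq$-closed, so it contains $\sqsubseteq$. By
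Proposition~\ref{prop:crit} the two relations are equal.

For the second claim let $\mathcal B$ consist of the pairs
$(S_Y[\sol S],\rec YS)$. Condition (U) follows from Lemma~\ref{lem:unf} with
$\rho_0(Y)=S_Y[\sol S]$ and $\rho_l=\sol S$ for $l>0$. For (C), note that every
process satisfies its own $N$-samples, because $N\subseteq\Ce$ and $\mathcal R$
is reflexive. The diamond conjuncts of a sample of $S_Y[\sol S]$ thus hold for
$\rec YS$ by the recursion rule, and its atom holds by the choice of
$\mathcal B$.
\end{proof}

\section{Common abstractions of recursive specifications}\label{sec:alt}

In this section $S^0$ and $S^1$ are closed over the same set $W$, and $P$ need
not be complete. Following \cite{vG25}, we call a valuation $\rho$ a
\emph{postsolution} of $S$ if $S_Y[\rho]\sqsubseteq\rho(Y)$ for all $Y\in W$.
By Corollary~\ref{cor:lean}, $\sol S$ is a postsolution of $S$.

\subsection{Alternations}

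\begin{defi}[Alternation]
Let $w\in\{0,1\}^\NN$. The \emph{alternation} $S^w$ has a variable $Y_i$ for
each $Y\in W$ and $i\in\NN$. The body of $Y_i$ is $S^{w_i}_Y$ with each
$Z\in W$ replaced by $Z_{i+1}$. We put $m^w_i(Y)=\rec{Y_i}{S^w}$.
\end{defi}

Thus $m^w_i$ is a valuation on $W$, and $m^w_i(Y)$ unfolds to
$S^{w_i}_Y[m^w_{i+1}]$. We give $\{0,1\}^\NN$ the product topology. A subset is
\emph{comeagre} if it contains a countable intersection of dense open sets.

\begin{thm}[Alternation theorem]\label{thm:alt}
Let $P$ be countable, let $j\in\{0,1\}$, and suppose that $\sol{S^j}$ is a
postsolution of $S^{1-j}$. Then for comeagre many $w$ we have
$m^w_i(Y)\sqsubseteq\rec Y{S^j}$ for all $Y\in W$ and $i\in\NN$.
\end{thm}

\begin{proof}
By symmetry let $j=0$, and write $p=\sol{S^0}$. Then $p$ is a postsolution of
both $S^0$ and $S^1$. We first choose $w$, and then verify the two conditions
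of Proposition~\ref{prop:crit}.

\smallskip\noindent\emph{The choice of $w$.}
A \emph{requirement} is a pair $(Y,\varphi)$ with $\varphi$ a $\Un$-sample of
$p(Y)$. By Lemma~\ref{lem:count} there are countably many requirements. For
each requirement and each $\beta\in\{0,1\}$, fix a pullback of $\varphi$ along
$S^\beta_Y[p]\sqsubseteq p(Y)$, and fix a decomposition mapping $\xi$ for this
pullback over $(S^\beta_Y,p)$. Put
\[
\Req_\beta(Y,\varphi)=\{(Z,\xi(Z))\mid \xi(Z)\text{ is not trivial}\}.
\]
This is a finite set of requirements. For a finite word $z$ over $\{0,1\}$
define
\[
\Req_\varepsilon(Y,\varphi)=\{(Y,\varphi)\},\qquad
\Req_{z\beta}(Y,\varphi)=\bigcup_{(Z,\varphi')\in\Req_z(Y,\varphi)}\Req_\beta(Z,\varphi').
\]
These sets are finite as well, and they do not depend on any interpretation.

Call $w$ \emph{good} for $(Y,\varphi,i)$ if there are $k\ge i$ and $n\in\NN$
such that all samples in $\Req_{w_i\cdots w_{k-1}}(Y,\varphi)$ have cost at
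most $n$, and $w_k=\dots=w_{k+n-1}=0$. This property is witnessed by a finite
prefix of $w$, so it defines an open set. The set is dense: given a finite
word, extend it to some length $k\ge i$, let $n$ bound the costs in the
resulting finite set of requirements, and append $n$ zeros. There are countably
many triples, so comeagre many $w$ are good for all of them.

Fix such a $w$ and write $m_i$ for $m_i^w$. Let $\mathcal B$ consist of all
pairs $(m_i(Y),p(Y))$, and let $\mathcal R$ be as in
Proposition~\ref{prop:crit}.

\smallskip\noindent\emph{Condition} (U).
Fix a $\Un$-interpretation $(\mathcal R^{-1},N')$. Say that a requirement
$(Y,\varphi)$ is \emph{met at $l$} if $m_l(Y)\models\varphi$. Requirements with
trivial samples are met everywhere, by the choice of $\mathcal B$. We claim
that
\begin{equation}\label{eq:back}
\text{if all of $\Req_{w_l}(Y,\varphi)$ is met at $l+1$, then $(Y,\varphi)$ is met at $l$.}
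\end{equation}
Indeed, the hypothesis gives $m_{l+1}\models\xi$ for the mapping $\xi$ fixed
above. So $S^{w_l}_Y[m_{l+1}]$ satisfies the pullback of $\varphi$, and hence
$\varphi$ itself. This process is the unfolding of $m_l(Y)$, so $m_l(Y)$
satisfies the diamond conjuncts of $\varphi$. It satisfies the atom $[p(Y)]$ by
the choice of $\mathcal B$. This proves \eqref{eq:back}.

Now let $(Y,\varphi)$ and $i$ be given, and let $k$ and $n$ witness that $w$ is
good for $(Y,\varphi,i)$. For $l<n$ the process $m_{k+l}(Z)$ unfolds to
$S^0_Z[m_{k+l+1}]$. So Lemma~\ref{lem:unf} applies to $S^0$ with
$\rho_l=m_{k+l}$. It shows that every requirement of cost at most $n$ is met at
$k$. In particular all of $\Req_{w_i\cdots w_{k-1}}(Y,\varphi)$ is met at $k$.
Applying \eqref{eq:back} for $l=k-1,\dots,i$ gives $m_i(Y)\models\varphi$.

\smallskip\noindent\emph{Condition} (C).
Let $(\mathcal R,\Ce)$ be an $N$-interpretation. Define $\rho(Y_i)=p(Y)$. We
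apply Lemma~\ref{lem:unf} to $S^w$, with $\rho_l=\rho$ for all $l$. Hypothesis
(i) holds by the choice of $\mathcal B$. Under $\rho$ the body of $Y_i$ becomes
$S^{w_i}_Y[p]$, and $S^{w_i}_Y[p]\sqsubseteq p(Y)$. So hypothesis (ii) follows
from Lemma~\ref{lem:mono}(1). Hence $p(Y)$ satisfies all $N$-samples of
$m_i(Y)$.

\smallskip
By Proposition~\ref{prop:crit}, $\mathcal B$ is contained in $\sqsubseteq$.
\end{proof}

\subsection{Languages with a choice operator}

If the language can offer both bodies at once, there is no need to alternate.
We say that $P$ has an \emph{idempotent choice} if it contains, for a binary
operator $+$ and all $a\in\Act$, the rules
\[
\frac{x\tr a\mu}{x+y\tr a\mu}\qquad\qquad\frac{y\tr a\mu}{x+y\tr a\mu},
\]
and if $u+u\sqsubseteq u$ for all processes $u$. The last condition is
automatic when no other rule applies to $u+u$. Define $S^+$ by
$S^+_Y=S^0_Y+S^1_Y$.

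\begin{thm}\label{thm:sum}
Let $P$ have an idempotent choice, let $j\in\{0,1\}$, and suppose that
$\sol{S^j}$ is a postsolution of $S^{1-j}$. Then
$\rec Y{S^+}\sqsubseteq\rec Y{S^j}$ for all $Y\in W$.
\end{thm}

\begin{proof}
Write $p=\sol{S^j}$ and $m=\sol{S^+}$, and let $\mathcal B$ consist of the
pairs $(m(Y),p(Y))$. For every $N'$, each transition of $S^j_Y[m]$ with an
$N'$-proof yields the same transition of $m(Y)$. So (U) follows from
Lemma~\ref{lem:unf} for $S^j$, with $\rho_l=m$ for all $l$. By
Corollary~\ref{cor:lean},
$S^+_Y[p]\sqsubseteq p(Y)+p(Y)\sqsubseteq p(Y)$. So (C) follows from
Lemma~\ref{lem:mono}(1) and Lemma~\ref{lem:unf} for $S^+$, with $\rho_l=p$ for
all $l$. Now apply Proposition~\ref{prop:crit}.
\end{proof}

\subsection{Related work}

The closest results are those of \cite{vG17}, for positive rules, and of
\cite{vG25}, for guarded recursion without lookahead. They rest on least
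solutions and on unique solutions, respectively. Neither is available with
negative premises and unguarded recursion. On the other hand, those results
need no bound on the number of rules or premises, so ours do not subsume them.
Theorem~\ref{thm:sharp} shows that some bound is unavoidable in our setting.

Several ingredients above are borrowed. The induction on stages in
Proposition~\ref{prop:crit} follows \cite{BG96,vG17}. Decomposition through
rules with lookahead goes back to \cite{FvGW06}. The use of matchings, and the
conjunction of all demands placed on one element of a support, come from
\cite{CGT18}. We add the atoms and the bound on cost, which let one
decomposition serve all stages. Support premises are a simple form of the
quantitative premises of \cite{DL12}.

Our theorem has an analogue in logic programming. Denecker, Marek and
Truszczy\'nski \cite{DMT04} show that the well-founded fixpoints of all
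approximations of one lattice operator have a common refinement, so any two
that are two-valued coincide. This requires the operator to be fixed on the
whole lattice. Our hypothesis concerns only the processes that the language can
denote. To our knowledge, the common abstractions above have not been used
before.

\section{Full congruence}\label{sec:cong}

\subsection{(Pre)congruence theorems}

We begin with a local statement, which applies to incomplete specifications as
well. It uses the equivalence of the two bodies at only two valuations.

\begin{thm}\label{thm:local}
Let $S^0,S^1$ be closed over $W$ and let $X\in W$. Suppose that $\sol{S^0}$ is
a postsolution of $S^1$ and that $\sol{S^1}$ is a postsolution of $S^0$. Then
$\rec X{S^0}\sim\rec X{S^1}$ in each of the following cases:
\begin{enumerate}
\item $P$ is countable and $m^w_0(X)$ is two-valued for all $w$;
\item $P$ has an idempotent choice and $\rec X{S^+}$ is two-valued.
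\end{enumerate}
\end{thm}

\begin{proof}
In the first case, Theorem~\ref{thm:alt} gives a comeagre set for $j=0$ and one
for $j=1$. By the Baire category theorem they have a common element $w$, and we
put $m=m^w_0(X)$. In the second case we put $m=\rec X{S^+}$ and use
Theorem~\ref{thm:sum}. Either way $m$ is two-valued and
$m\sqsubseteq\rec X{S^j}$ for both $j$. Lemma~\ref{lem:twoval} gives
$\rec X{S^0}\sim m\sim\rec X{S^1}$.
\end{proof}

We can now prove the main result.

\begin{thm}[Full congruence theorem]\label{thm:main}
Let $P$ be a complete PTSS that is countable or has an idempotent choice. Then:
\begin{enumerate}
\item bisimilarity is a full congruence;
\item if $P$ has no lookahead, ready similarity is a full precongruence.
\end{enumerate}
\end{thm}

\begin{proof}
(1) Bisimilarity is preserved by the operators by Corollary~\ref{cor:lean}.
Suppose that $S^0_Y[\sigma]\sim S^1_Y[\sigma]$ for all $Y$ and $\sigma$. By the
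same corollary,
\[
S^{1-j}_Y[\sol{S^j}]\sim S^j_Y[\sol{S^j}]\sqsubseteq\rec Y{S^j}
\qquad\text{for } j=0,1 .
\]
All processes are two-valued, so Theorem~\ref{thm:local} applies.

(2) We first control the initial actions by means of (1), and then apply the
unfolding lemma. Write $u\approx v$ if $u$ and $v$ have the same initial
actions. Fix a process $z$. Obtain $P^\circ$ from $P$ by replacing with
$\delta_z$ every target that is not a distribution variable. All transitions
provable from $P^\circ$ lead to $\delta_z$.

Without lookahead, whether the premises of a rule can be satisfied for a given
instance of its source does not depend on the targets of transitions. By
induction on proofs, $P$ and $P^\circ$ thus have the same operator $\Neg$. So
$P^\circ$ is complete, and its bisimilarity is $\approx$. It inherits from $P$
countability or the idempotent choice. By (1) and Corollary~\ref{cor:lean},
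$\approx$ is compatible and a full congruence.

Suppose that $S_Y[\sigma]\ready S'_Y[\sigma]$ for all $Y$ and $\sigma$. Let
$\mathcal B$ consist of the pairs $(\rec YS,\rec Y{S'})$, and let $\mathcal R$
be the least compatible, $\ready$-closed relation containing $\mathcal B$.
Since $\ready$ is contained in the full congruence $\approx$, so is
$\mathcal B$, and hence so is $\mathcal R$. Therefore $(\mathcal R,\Ce)$ is a
$\Ce$-interpretation.

Consider the pairs $(u,v)$ such that $v$ satisfies all $\Ce$-samples of $u$
under this interpretation. They form a compatible, $\ready$-closed relation, by
Theorem~\ref{thm:dec} and Lemma~\ref{lem:mono}(1). This relation contains
$\mathcal B$, by Lemma~\ref{lem:unf} for $S$ with $\rho_l=\sol{S'}$ for all
$l$. Indeed, hypothesis (ii) follows from
$S_Y[\sol{S'}]\ready S'_Y[\sol{S'}]$, Lemma~\ref{lem:mono}(1) and the recursion
rule. So the relation contains $\mathcal R$, and $\mathcal R$ satisfies (R1).
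Thus $\mathcal R$ is a ready simulation, and $\rec XS\ready\rec X{S'}$.

The same argument with $\mathcal B=\emptyset$ shows that $\ready$ is
compatible, and in particular that it is preserved by the operators.
\end{proof}

By Example~\ref{ex:formats}, this gives the following answer to the question of
\cite{vG17}.

\begin{cor}
Bisimilarity is a full congruence for every complete specification with
recursion that has countably many pure ntyft/ntyxt rules, each with finitely
many positive premises. For complete GSOS specifications with recursion, and
for complete PGSOS ones with finite convex combinations, ready similarity is
moreover a full precongruence.
\end{cor}

\begin{rem}
Some languages admit only finite recursive specifications. Since $S^+$ is
finite when $W$ is, the proofs for an idempotent choice can be read over this
smaller set of terms. So that case of Theorem~\ref{thm:main} holds for such
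languages too. Alternations, in contrast, are infinite.
\end{rem}

\subsection{The hypotheses cannot be dropped}

Without a choice operator, we used finitely many positive premises per rule,
countably many rules, and infinite recursive specifications. Each of the three
is needed, even for complete classical specifications. For rules with
infinitely many positive premises, the semantics is defined as in
Section~\ref{sec:back}, with infinitely branching well-founded proofs.

\begin{thm}\label{thm:sharp}
In each of the following settings there is a complete specification, with pure
ntyft rules and no lookahead, in which $f(u)\sim g(u)$ for all processes $u$
but $\rec X{X=f(X)}\not\sim\rec X{X=g(X)}$:
\begin{enumerate}
\item there are countably many rules, but they may have infinitely many
positive premises;
\item each rule has at most one premise, and there are $2^{\aleph_0}$ rules;
\item each rule has at most one premise and there are countably many rules, but
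the language contains only finite recursive specifications.
\end{enumerate}
\end{thm}

\begin{proof}
One construction serves all three settings. It depends on a set $\mathcal H$ of
functions from $\NN$ to nonempty subsets of $\NN$. In (1), $\mathcal H$
contains only the function with constant value $\NN$. In (2) it contains all
functions whose values are singletons, and in (3) the constant ones among
these.

The signature is $\{0,f,g\}$, and the actions are $b$, $c$, and $a_{h,n}$ for
$h\in\mathcal H$ and $n\in\NN$. We write $o\colon\alpha\leftarrow L$ for the
rule with conclusion $o(x)\tr\alpha0$ that has a premise $x\tr\beta y_\beta$
for each $\beta\in L$ and a premise $x\ntr\beta$ for each $\neg\beta\in L$. The
rules are, for all $\alpha$, $h$ and $n$:
\[
\begin{array}{llll}
f,g\colon & c\leftarrow\emptyset, & \alpha\leftarrow\neg c, & b\leftarrow b;\\[2pt]
f\colon & a_{h,0}\leftarrow\neg b,\quad & a_{h,0}\leftarrow a_{h,0}, & a_{h,n+1}\leftarrow a_{h,n};\\[2pt]
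g\colon & b\leftarrow\neg a_{h,n}, & a_{h,n}\leftarrow\{a_{h,k}\mid k\in h(n)\}.\quad
\end{array}
\]
All transitions lead to $0$. A process has \emph{type} $K\subseteq\Act$ if its
possible actions and its certain actions both form the set $K$. Put
$K_a=\Act\setminus\{b\}$ and $K_b=\{b,c\}$. Inspecting the rules gives:
\begin{itemize}
\item[($*$)] If $u$ has type $\emptyset$ or $\Act$, then $f(u)$ and $g(u)$ have
type $\Act$. If $u$ has type $K_a$ or $K_b$, then $f(u)$ and $g(u)$ have the
same type as $u$.
\end{itemize}
We show that every process has one of these four types. This yields
completeness, and $f(u)\sim g(u)$ for all $u$.

A recursion term has the same transitions as its unfolding. If repeated
unfolding of $u$ never reaches a term headed by $f$ or $g$, then $u$ has type
$\emptyset$. Otherwise we pass to the argument and continue. We obtain
processes $u=u_0,u_1,\dots$ and a word $w$ over $\{f,g\}$ such that $u_l$ has
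the transitions of $w_l(u_{l+1})$. If $w$ is finite, then $u$ has type
$\emptyset$ or $\Act$ by ($*$). Let $w$ be infinite. Then $c$ is certain at
every $u_l$, so the rules with premise $\neg c$ cannot be used at any $u_l$.

\smallskip\noindent\emph{Case 1: $w_l=f$ for all $l\ge i$.}
For $l\geq i$, a proof of $b$ at $u_l$ needs a proof of $b$ at $u_{l+1}$.
Proofs are well-founded, so $b$ is not possible at any of these $u_l$. By
induction on $n$, every $a_{h,n}$ is then certain at all of them. So $u_i$ has
type $K_a$, and by ($*$) so has $u$.

\smallskip\noindent\emph{Case 2: $g$ occurs infinitely often in $w$.}
We claim that at each $u_i$ some action $a_{h,n}$ is not possible. It suffices
to find $h\in\mathcal H$ and natural numbers $n_l$, for $l\ge i$, with
\[
n_{l+1}=n_l-1\ \text{ if } w_l=f,\qquad n_{l+1}\in h(n_l)\ \text{ if } w_l=g .
\]
For then every proof of $a_{h,n_l}$ at $u_l$ needs a proof of $a_{h,n_{l+1}}$
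at $u_{l+1}$, which contradicts well-foundedness. Let $\gamma(l)$ be the least
$l'\geq l$ with $w_{l'}=g$.
\begin{itemize}
\item In setting (1), take $n_l=\gamma(l)-l$.
\item In setting (2), take $h(n)=\{2\gamma(n)+1\}$ and $n_i=2\gamma(i)+1$. The
invariant $n_l>2\gamma(l)-l$ implies $n_l>l$, and it is preserved when $w_l=f$.
When $w_l=g$, it is preserved because
$n_{l+1}=2\gamma(n_l)+1>2\gamma(l+1)$.
\item In setting (3), only finitely many terms arise from $u$ by unfolding and
passing to arguments. Indeed, each of them is a subterm of $u$ in which the
bound variables have been replaced by the recursion terms they stand for. So
$w$ is ultimately periodic, and some $k$ bounds $\gamma(l)-l$ for all $l$. Take
$h(n)=\{k\}$ and $n_i=k$. The invariant $n_l\ge\gamma(l)-l$ shows that $n_l>0$
whenever $w_l=f$.
\end{itemize}
This proves the claim. Consequently $b$ is certain at each $u_l$ with $w_l=g$,
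and by the rule $b\leftarrow b$ it is certain at every $u_l$. So the rules with
premise $\neg b$ cannot be used. Every remaining rule for an action $a_{h,n}$
at $u_l$ has a positive premise for such an action at $u_{l+1}$. Hence none of
these actions is possible, and $u$ has type $K_b$.

\smallskip
Finally, $\rec X{X=f(X)}$ has type $K_a$ by Case~1, whereas $\rec X{X=g(X)}$
has type $K_b$ by Case~2.
\end{proof}

Between the countable case and setting (2), the answer depends on set theory.

\begin{cor}\label{cor:zfc}
If ZFC is consistent, the statement that bisimilarity is a full congruence for
every complete PTSS with at most $\aleph_1$ rules is independent of ZFC.
\end{cor}

\begin{proof}
Under the continuum hypothesis the statement fails, by
Theorem~\ref{thm:sharp}(2). Assume instead Martin's axiom and
$2^{\aleph_0}>\aleph_1$. Then every intersection of $\aleph_1$ dense open
subsets of $\{0,1\}^\NN$ is comeagre \cite{Jech03}. By Lemma~\ref{lem:count},
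the proof of Theorem~\ref{thm:alt} involves at most $\aleph_1$ such sets, and
countability is used nowhere else. So the statement holds. Both assumptions are
consistent relative to ZFC \cite{Jech03}.
\end{proof}

\section{Conclusions}\label{sec:concl}

We have shown that, in a complete specification with countably many pure rules
and finitely many positive premises per rule, equivalent recursive
specifications define bisimilar processes. Negative premises, lookahead,
unguarded recursion and probabilistic choice may all be present. Modal
decomposition reduces each finite observation of a recursive process to
finitely many others, and this makes it possible to schedule all observations
along one alternation. The counterexamples show that the cardinality bounds
belong to the problem and not just to the method.

Some cases are not covered. We have not treated impure rules, distributions
with infinite support, or the general quantitative premises of \cite{DL12}. Our
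result for ready similarity excludes lookahead. It would also be of interest to
know for which weak semantics an alternation, or a sum, still provides a common
abstraction.

\appendix

\section{Proofs of auxiliary results}

\begin{proof}[Proof of Lemma~\ref{lem:twoval}]
The identity is a refinement, and by gluing matchings so is the composition of
two refinements. Hence $\sqsubseteq$ is a preorder.

Let $\mathcal R$ consist of the pairs $(v,u)$ such that $u$ is two-valued and
$u\sqsubseteq v$. A certain transition of $v$ is possible, so by (R2) it is
matched by a possible transition of $u$, and this one is certain. A possible
transition of $u$ is certain, so by (R1) it is matched by a certain, hence
possible, transition of $v$. In both cases the processes in the support of the
target of $u$ are two-valued, so the transposed matching has its support in
$\mathcal R$. Thus $\mathcal R$ is a refinement.
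\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:count}]
We show by induction on $n$ that every process $u$ has at most $\kappa$
transitions with an $N$-proof of at most $n$ nodes. For the recursion rule this
follows from the induction hypothesis for the unfolding of $u$. For each rule
of $P$, the process $u$ determines the valuation on the variables of the
source. Given the valuation on $V_{j-1}$, there are at most $\kappa$ choices
for the variable introduced by $\alpha_j$. This holds by the induction
hypothesis for a transition premise, and by finiteness of supports for a
support premise. The valuation on $V_k$ determines the conclusion, so the bound
follows.

Hence each process has at most $\kappa$ transitions, and at most $\kappa$
processes are reachable from it. A sample is a finite tree of transitions of
these processes.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:mono}]
(1) We use induction on $\varphi$. For an atom the claim holds because
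$\mathcal R$ is $\preceq$-closed, and conjunction is immediate. Suppose that
$v\tr a_\Ce\pi_1$ and that a matching $\omega$ witnesses
$\pi_1\models\bigoplus_z\pi(z)\varphi_z$. By (R1), $v'\tr a_\Ce\pi_2$ for some
$\pi_2$ that has a matching $\omega'$ with $\pi_1$ supported in $\preceq$. Glue
$\omega$ and $\omega'$. By the induction hypothesis for the $\varphi_z$, the
result witnesses $\pi_2\models\bigoplus_z\pi(z)\varphi_z$.

(2) We use induction on $\varphi'$. The atom $[v]$ implies $[v']$, since
$u\R v\sqsubseteq v'$ gives $u\R v'$. Consider a conjunct $\diam a\psi'$ of
$\varphi'$, where $\psi'=\bigoplus_{z'}\pi'(z')\varphi'_{z'}$ and
$v'\tr a_\Un\pi'$. By (R2), choose $v\tr a_\Un\pi$ and a matching $\omega$ of
$\pi$ and $\pi'$ supported in $\sqsubseteq$. For $z\in\supp(\pi)$, let
$\varphi_z$ be the meet of pullbacks of $\varphi'_{z'}$ along
$z\sqsubseteq z'$, over the finitely many $z'$ with $\omega(z,z')>0$. Put
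$\psi=\bigoplus_z\pi(z)\varphi_z$.

If $\omega'$ witnesses $\pi''\models\psi$, then gluing the transpose of
$\omega$ with $\omega'$ gives a witness for $\pi''\models\psi'$. So
$\diam a\psi$ implies $\diam a\psi'$. Let $\varphi$ be the conjunction of $[v]$
with these finitely many formulae $\diam a\psi$.
\end{proof}

\end{document}
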